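# Balance tests for gain graphs: arbitrary groups, infinite graphs and odd torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybnikov and Zaslavsky proved that balance of a gain graph can be tested on a binary cycle basis if the gain group is abelian without odd torsion, and either the graph is finite or the group has no nontrivial infinitely 2-divisible element. We determine all pairs of a graph and a group for which this test is valid. For bases of circles and groups such as ℝⁿ and ℝ\*, we show that the test is valid exactly when the graph excludes four explicit infinite minors. We also characterize, by four families of finite minors, the classes of graphs on which the circle test tolerates odd torsion. One of our examples disproves a conjecture of Rybnikov and Zaslavsky on bases of triangles.

## 1. Introduction

Graphs may be infinite and may have loops and parallel edges. Paths, circles (simple closed walks) and binary cycles are finite. Branch sets of minors may be infinite. We write Z(Γ) for the binary cycle space of Γ.

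A *gain function* g assigns an element of a group G to each oriented edge, with g(e⁻¹) = g(e)⁻¹. The gain of a walk is the ordered product of its edge gains. A circle is *balanced* if its gain is 1, and g is *balanced* if every circle is.

- The **Binary Cycle Test** is *valid for* (Γ, G) if g is balanced whenever Z(Γ) has a basis of mod 2 reductions of closed walks of gain 1.
- The **Circle Test** is *valid for* (Γ, G) if g is balanced whenever Z(Γ) has a basis of balanced circles.

Validity of the first test implies validity of the second.

### Previous results

The main theorem of Rybnikov and Zaslavsky [1] says that both tests are valid if G is abelian without odd torsion, and either Γ is finite or G has no nontrivial infinitely 2-divisible element. They give an infinite graph on which the Circle Test fails for ℤ[1/2]. They note that their theorem does not cover infinite graphs with the geometrically important groups ℝⁿ and ℝ\*.

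In [2] they show that, if G has odd torsion, the Binary Cycle Test is valid only on forests. If G contains ℤ₃, they characterize the finite graphs on which the Circle Test is valid by four forbidden minors. They also show that it fails for ℤ₂ₖ₋₁ on the wheel with 2k spokes and on the doubled circle of length 2k. They pose the problem of finding all valid pairs (Γ, G), and leave open the case of nonabelian groups without odd torsion.

Kempton, Münch and Yau [3] give a determinant criterion for one given set of circles to force balance, when Γ is finite and G is abelian.

### New results

Call a group *2-perfect* if it has no subgroup of index 2, or equivalently if it is generated by squares. Let d(G) be the least cardinality of a generating set of a nontrivial 2-perfect subgroup of G. If there is no such subgroup, put d(G) = ∞, a symbol larger than every cardinal.

**Theorem 1.** *For every connected graph Γ and every group G, the Binary Cycle Test is valid for (Γ, G) if and only if dim Z(Γ) < d(G). Moreover, d(G) is finite, ℵ₀ or ∞.*

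For example:

- d(G) = 1 exactly when G has odd torsion.
- Abelian groups without odd torsion have d(G) ≥ ℵ₀, with equality for ℝⁿ, ℝ\* and ℤ[1/2].
- Locally indicable groups have d(G) ≥ ℵ₀, with equality for the real Heisenberg group.
- Free groups have d(G) = ∞.
- Higman's group [8] is torsion-free, perfect and 4-generated, so 2 ≤ d(G) ≤ 4. Thus absence of odd torsion does not suffice for nonabelian groups.

Theorem 1 has a short proof. Most of the paper concerns the Circle Test. Write mΓ for Γ with each edge replaced by m parallel edges, and let ω denote countable infinity. Our four **infinite obstructions** are:

- ωK₃;
- 2K₂,ω;
- D, a ray v₁v₂… with every edge doubled, together with a vertex h joined to every vᵢ;
- X, with *layers* {uᵢ, vᵢ} for i ≥ 1, and a K₂,₂ between each two consecutive layers.

**Theorem 2.** *Let Γ be any graph and G any group.*

*(a) If Γ has an infinite obstruction as a minor, the Circle Test is valid for (Γ, G) if and only if d(G) = ∞.*

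*(b) If Γ has no such minor, the Circle Test is valid whenever d(G) ≥ ℵ₀.*

*(c) If d(G) is finite, the Circle Test fails for (mK₃, G) for some finite m.*

*In particular, if d(G) = ℵ₀, the Circle Test is valid for (Γ, G) if and only if Γ has none of ωK₃, 2K₂,ω, D, X as a minor.*

This determines all valid pairs for every group for which the test is valid on all finite graphs. These include all abelian groups without odd torsion.

To treat odd torsion, let Tₙ be the triangle with edge multiplicities n, n, 2. Let Yₙ consist of the first three layers of X, together with n edges u₁v₁ and n edges u₃v₃. For n ≥ 3, the **n-obstructions** are Tₙ, Yₙ, 2Cₙ and 2K₂,ₙ, where Cₙ is the circle of length n.

**Theorem 3.** *For a class 𝒞 of finite or infinite graphs, the following are equivalent.*

*(i) For some n, no member of 𝒞 has an n-obstruction as a minor.*

*(ii) For some N, the Circle Test is valid on 𝒞 for every abelian group having no element of odd prime order at most N.*

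*(iii) The Circle Test is valid on 𝒞 for at least one group with odd torsion.*

Both lists of obstructions are irredundant (Section 6). We do not determine the exact forbidden minors of the Circle Test for an individual group with d(G) finite, such as ℤ₅.

## 2. Theorem 1 and basic reductions

*Switching* by f: V → G replaces the gain of an edge e from u to v by f(u)⁻¹g(e)f(v). It preserves balance of circles, and it can make all gains on a given forest equal to 1.

For connected Γ, the *essential group* of g is g(π₁(Γ)). If the gains on a spanning tree are 1, it is generated by the edge gains. It is trivial exactly when g is balanced.

**Proof of Theorem 1.** The group π = π₁(Γ) is free of rank κ = dim Z(Γ). If π² denotes the subgroup generated by squares, then π/π² = Z(Γ). Let H = g(π), and let K be the kernel of π → H. Then

H/H² ≅ π/Kπ² ≅ Z(Γ)/[K],

where [K] is the image of K in Z(Γ).

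Any closed walk of gain 1 can be conjugated into K without changing its mod 2 reduction. So g satisfies the hypothesis of the Binary Cycle Test exactly when [K] = Z(Γ), that is, when H is 2-perfect. The possible essential groups are exactly the subgroups of G with at most κ generators. This proves the first assertion.

Now let H be any nontrivial 2-perfect group, and let H₀ be a nontrivial cyclic subgroup. Given a countable subgroup Hᵢ, choose a countable subgroup Hᵢ₊₁ of H in which every element of Hᵢ is a product of squares. The union of the Hᵢ is countable, nontrivial and 2-perfect. ∎

This argument is a nonabelian form of [1, Lemma 3.4]. The condition d(G) ≥ ℵ₀ is the mod 2 version of local indicability; compare [7].

Call g *passing* if its balanced circles span Z(Γ). Every spanning set contains a basis, so the Circle Test fails exactly when there is an unbalanced passing gain function. By the proof above, the essential group of a passing gain function is 2-perfect.

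Call σ: E → ℤ₂ *admissible* if it sums to zero on every balanced circle, and *trivial* if it sums to zero on every circle. Switching σ preserves both properties. By linear duality,

> g is passing if and only if every admissible σ is trivial.

**Lemma 4** ([2, Theorem 3.1]). *If the Circle Test fails for G on a minor M of Γ, it fails for G on Γ.*

*Proof.* Take an unbalanced passing gain function on M, and give gain 1 to a spanning tree of each branch set. Circles of M lift to circles, so we get an unbalanced passing gain function on a subgraph of Γ. Add all other vertices, and a maximal set of edges creating no new circle, with arbitrary gains. Each remaining edge closes a circle with this subgraph. Choose its gain to balance one such circle. ∎

A *chord* of a circle is an edge outside it with both ends on it. Call a graph *reduced* if it is loopless and 2-connected, has at least three vertices, and each of its edges is a chord of some circle.

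**Lemma 5.** *If the Circle Test fails for G on Γ, it fails for G on a reduced minor of Γ.*

*Proof.* Every circle lies in a block, so we may assume that Γ is a block with an unbalanced passing gain function.

Call a forest F *harmless* if each circle meets each component of (V, F) in a path or not at all. Equivalently, C∖F is a circle of Γ/F for every circle C of Γ. The union of a chain of harmless forests is harmless, because two vertices connected in the union are connected in some member. By Zorn's lemma there is a maximal harmless F.

The map C ↦ C∖F is a bijection between the circles of Γ and those of Γ′ = Γ/F, and it induces an isomorphism of cycle spaces. After switching the gains on F to 1, it also preserves balance. Hence the test fails on Γ′. Any two edges of Γ′ lie on a common circle, so Γ′ is a block. If a nonloop edge e of Γ′ were not a chord, F ∪ {e} would be harmless.

Finally, Γ′ has at least three vertices. The test is clearly valid on a single loop. On a set of parallel edges, all oriented alike, the indicator of the edges with a given gain is admissible, so a passing gain function is constant. ∎

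## 3. The test fails on the obstructions

**Lemma 6.** *Let H be a nontrivial, finite or countably infinite, 2-perfect group. The Circle Test fails for H on each infinite obstruction. If H is finitely generated, it fails on some finite mK₃. If H is finite, it fails on 2K₂,ₘ with m = 2|H|².*

*Proof.* Each gain function below is visibly unbalanced. We show that every admissible σ is trivial.

*Triangles.* We use the encoding of group multiplication from Dowling geometries [9]. Let A ⊆ H contain 1 and some other element. For each x ∈ A take edges a(x): 1→2, b(x): 2→3 and c(x): 1→3, each of gain x. If x, y, xy ∈ A, the triangle on a(x), b(y), c(xy) is balanced.

Switch σ to vanish on a(1) and b(1). The triangles with x = 1 or y = 1 show that σ has a common value τ(x) on a(x), b(x), c(x). Therefore

τ(xy) = τ(x) + τ(y) whenever x, y, xy ∈ A.

If A = H, then τ is a homomorphism to ℤ₂, so τ = 0. This graph is a subgraph of ωK₃.

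If H has a finite symmetric generating set S, write each s ∈ S as a product of squares of words in S. Let R bound the lengths of these expressions, and let A be the ball of radius R in the word metric. By induction, τ(s₁⋯sₗ) = ∑τ(sᵢ) for l ≤ R. The chosen expressions give τ(s) = 0 for all s ∈ S, so τ = 0.

*Doubled K₂,ₘ.* Take vertices u and v. For each (x, y) ∈ H × H take two middle vertices. Join u to each of them by edges of gains 1 and x, and join each of them to v by edges of gains 1 and y.

Two u–v paths of equal gain through different middle vertices form a balanced circle. Every gain occurs through at least two middle vertices, so the σ-sum on a u–v path is a function τ of its gain. The four paths through one middle vertex sum to zero mod 2, which gives

τ(1) + τ(x) + τ(y) + τ(xy) = 0.

Thus τ + τ(1) is a homomorphism, and τ is constant. Every circle is a sum of two u–v paths, so σ is trivial.

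*D and X.* Each graph has directed edges e₁, e₂, … with two properties:

1. Deleting them leaves a connected spanning subgraph Γ₀.
2. For i < j < k, some circle traverses eᵢ, eⱼ, eₖ forwards in this order and otherwise lies in Γ₀.

In D, let eᵢ be one of the two edges from vᵢ to vᵢ₊₁, and close the circle through h.

In X, let eᵢ go from u₂ᵢ to v₂ᵢ₊₁. For property 2, take a path with one vertex in each of the layers 2i, …, 2k+1. Let it use eₘ for m ∈ {i, j, k}, and u₂ₘu₂ₘ₊₁ for the other m between i and k. Turn at u₂ₖ₊₂, return through the unused vertices of these layers, and close up at u₂ᵢ₋₁.

Give gain 1 to the edges of Γ₀, and let each element of H be the gain of infinitely many eᵢ. Since σ is trivial on Γ₀, we can switch it to vanish there.

Suppose that two of the edges eᵢ have the same gain x. Choose later edges eⱼ, eₖ, with j < k, of gains x⁻¹ and 1. By property 2, σ takes the value σ(eⱼ) + σ(eₖ) on both of the given edges. So σ(eᵢ) = τ(g(eᵢ)) for some function τ.

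Property 2 now gives τ(x) + τ(y) + τ(z) = 0 whenever xyz = 1. Hence τ(1) = 0, τ(z⁻¹) = τ(z), and τ is a homomorphism. So τ = 0. ∎

**Corollary 7.** *The conjecture in [1, §4], that for torsion-free abelian groups a basis of balanced circles of length at most 3 forces balance, is false. It fails even for simple graphs.*

*Proof.* Take the gain function above on X with H = ℤ[1/2], and a basis of balanced circles. For each basis circle, add a new vertex adjacent to all its vertices, and extend the gains so that the resulting wheel is balanced. The new graph is simple and unbalanced.

Modulo the new triangles, every binary cycle is equivalent to one in X. Each old basis circle is a sum of new triangles. So these balanced triangles span the cycle space. ∎

**Lemma 8.** *For an odd prime p, the Circle Test fails for ℤₚ on each n-obstruction with n = 2p².*

*Proof.* Lemma 6 handles 2K₂,ₙ. By Lemma 4 it suffices to treat 2Cₚ₊₁, Tₚ and Yₚ. Again, let σ be admissible for the unbalanced gains described.

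The case 2Cₚ₊₁ is from [2]. Orient the edges cyclically and give the two edges of each digon gains 0 and 1. Let δᵢ be the σ-sum on the i-th digon. Hamilton circles with no edge, or exactly p edges, of gain 1 are balanced. So any p of the δᵢ sum to zero. Thus the δᵢ are all equal, and they vanish because p is odd. The digons and one balanced Hamilton circle span the cycle space, so σ is trivial.

In Tₚ or Yₚ, label the two classes of p parallel edges aᵢ and bᵢ, for i ∈ ℤₚ. There are two distinct circles traversing a₀ and b₀ in the same directions. In Tₚ they are triangles. In Yₚ they are u₁u₂u₃v₃v₂v₁ and u₁v₂u₃v₃u₂v₁. Let R and R′ be their edge sets with a₀, b₀ removed.

In these directions, give aᵢ gain i and bᵢ gain −i. Give one edge of R′∖R gain 1 in its direction of traversal, and give all remaining edges gain 0. The circles R ∪ {aᵢ, bᵢ} and R′ ∪ {aᵢ, bᵢ₊₁} are balanced. Hence σ(bᵢ₊₁) − σ(bᵢ) is independent of i. Summing over i shows that it is zero. So σ is constant on the bᵢ, and then also on the aᵢ.

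A circle containing exactly one aᵢ becomes balanced when that edge is replaced by a suitable parallel edge. So σ sums to zero on every circle through a₀. In a 2-connected graph the circles through any one edge span the cycle space, so σ is trivial. ∎

## 4. The structure of reduced graphs

We use two known results.

**Unavoidable minors** (Oporowski, Oxley and Thomas [5]; for the infinite case see also [6, Theorem 2]). For each k, every sufficiently large finite simple 3-connected graph has the k-spoke wheel or K₃,ₖ as a minor. Every infinite simple 3-connected graph has as a minor either K₃,ω or the *double fan*, which is a ray with two further vertices adjacent to all its vertices. (The cited lists also contain graphs with two or three parallel rays. Contracting their outer rays gives the double fan.)

**Tutte decomposition** (Tutte [10]; Richter [4] for infinite graphs). Let Γ be loopless and 2-connected, with at least three vertices. There is a tree 𝒯 with a graph Γₜ, called a *torso*, at each node t, such that:

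- Each torso is a simple 3-connected graph, a *polygon* (a circle of length at least 3), or a *bond* (at least three parallel edges).
- No two polygons are adjacent in 𝒯, and no two bonds are.
- Each edge st of 𝒯 pairs an edge of Γₛ with an edge of Γₜ, and no edge is paired twice. Paired edges are *virtual*, and the others are *real*.
- Γ is obtained by identifying paired edges, together with their ends, and then deleting them.

Every parallel class of Γ with at least two edges consists of the real edges of one bond.

For a virtual edge uv of Γₜ, the part of Γ beyond it is its *limb*. The limb meets the rest of Γ only in its *terminals* u and v, and it contains a u–v path by 2-connectivity. In particular, every torso is a minor of Γ. We say that a limb *yields* a two-terminal graph if it has that graph as a minor respecting the terminals.

For the rest of this section, Γ is reduced.

**Lemma 9.** *No polygon has a real edge. Every limb yields a digon. A limb whose first torso is not a bond yields two digons in series.*

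*Proof.* If e is a real edge of a polygon, any third vertex of that polygon separates the ends of e in Γ − e. So e is not a chord, a contradiction.

Consider the first torso of a limb with terminals u, v. If it is a bond, two of its other edges give a digon.

If it is 3-connected, deleting u and v leaves a connected graph in which each of u, v has at least two neighbours. Contracting that graph gives two digons in series, and contracting one of these gives a digon.

If it is a polygon, it has at least two other edges. They are virtual and lead to torsos that are not polygons, so each of their limbs yields a digon. This gives at least two digons in series. ∎

Let t be an inner node of a path in 𝒯, and let e, f be the virtual edges of Γₜ along that path. The *segment* at t is Γₜ − {e, f}, with its other virtual edges replaced by their limbs. Within a segment we use three notions.

- A *linkage* is a pair of disjoint, possibly trivial, paths from the ends of e to the ends of f.
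- A *rung* is a path joining the two paths of a linkage and otherwise disjoint from them.
- A *bypass* is a path with distinct ends on one path of a linkage, sharing no edge and no other vertex with the linkage.

The segment is a *cross* if Γₜ = K₄, the edges e and f are disjoint, and the other four edges are real.

**Lemma 10.** *Every segment has a linkage. If Γₜ is not a polygon, the segment has a linkage with a rung. If Γₜ is not a bond, the segment has a linkage with a bypass or is a cross.*

*Proof.* A circle of Γₜ through e and f gives a linkage. Bonds and 3-connected graphs remain connected after deleting two edges, which gives a rung.

Suppose that Γₜ is not a bond and that no linkage has a bypass. By Lemma 9, each limb contains two distinct paths between its terminals. So no circle through e and f contains another virtual edge. By Lemma 9 again, Γₜ is not a polygon, and is therefore 3-connected.

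Every circle C through e and f contains all vertices of Γₜ. Indeed, a vertex outside C has a fan of three paths to C, and two of them form a bypass.

Fix such a C. Write C − {e, f} as paths p(0)…p(a) and q(0)…q(b), with e = p(0)q(0). Since there is no bypass, every chord joins the two paths. A 3-connected graph is not outerplanar, so there are crossing chords p(i)q(l) and p(j)q(k), with i < j and k < l. Rerouting through them gives another circle through e and f, which must also contain all vertices. Hence j = i+1 and l = k+1. The same holds for every crossing pair.

A chord p(x)q(y) with x < i and y > k would cross p(i+1)q(k) in violation of this rule. A chord with x > i and y < k would similarly cross p(i)q(k+1). So {p(i), q(k)} separates the earlier vertices of the two paths from the later ones, and 3-connectivity forces i = k = 0. Symmetrically, j = a and l = b.

Thus Γₜ = K₄ with e and f disjoint. Each of its other edges lies on a circle through e and f, and so is real. ∎

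Along a path or ray in 𝒯, any choice of linkages concatenates into two disjoint *rails*.

**Proposition 11.** *A reduced graph with infinitely many vertices has an infinite obstruction as a minor.*

*Proof.* The graph K₃,ω has ωK₃ as a minor. Alternately contracting and deleting the edges along the ray of the double fan gives 2K₂,ω. So we may assume that every torso has finitely many vertices. Then 𝒯 is infinite.

A node of infinite degree must be a bond. Its neighbours are not bonds, so Lemma 9 gives a 2K₂,ω minor.

Otherwise 𝒯 contains a ray. Infinitely many nodes on it are not bonds, and infinitely many are not polygons. If infinitely many of its segments are crosses, then in each remaining segment contract a linkage and delete everything else. This gives X.

In the remaining case, Lemma 10 lets us choose an infinite sequence of distinct segments along the ray that alternately supply a rung and a bypass. Choose arbitrary linkages in the other segments. One rail carries infinitely many of the bypasses. Keep these, together with one rung before the first and one between each two consecutive ones.

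Contract the other rail to a vertex h. Contract the parts of the first rail before and between the bypasses, and shorten the remaining paths to single edges. This gives D. ∎

**Proposition 12.** *For each n ≥ 3 there is an r such that the following holds for every reduced graph Γ with no n-obstruction as a minor.*

*(a) Γ has at most r vertices.*

*(b) Γ has at most two parallel classes of size at least n. If there are two, with ends u, v and u′, v′, then Γ consists of two vertex-disjoint subgraphs, one containing each class, joined by exactly the four edges uu′, uv′, vu′, vv′.*

*Proof.* The 2n-spoke wheel and K₃,₂ₙ₊₂ both have Tₙ as a minor, and the double fan has 2K₂,ₙ as a minor. So the 3-connected torsos have bounded size. By Lemma 9, each polygon has length less than n, since otherwise 2Cₙ is a minor. Likewise each bond has fewer than n virtual edges, since otherwise 2K₂,ₙ is a minor. Thus the torsos have boundedly many vertices, and 𝒯 has bounded degree.

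A path in 𝒯 with at least one inner node divides Γ into its segments and two end limbs. Call the path *heavy* if each end limb yields n parallel edges.

No segment of a heavy path has a bypass. Otherwise, contracting one rail to a vertex, and the parts of the other rail before and after the bypass to two more vertices, would give Tₙ. Nor can two segments be crosses, since contracting linkages in the other segments would give Yₙ. By Lemma 10:

(∗) *A heavy path has at most one inner node that is not a bond, and the segment at such a node is a cross.*

Among any 2n consecutive inner nodes of a path, at least n are not polygons. Their rungs become n parallel edges when the rails are contracted. So in a path with 4n+4 inner nodes, the middle four would be the inner nodes of a heavy subpath. At least two of these four are not bonds, contradicting (∗). Hence 𝒯 has bounded diameter, which proves (a).

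Two parallel classes of size at least n lie in distinct bonds, and the path between these bonds is heavy. Neighbours of bonds are not bonds. So by (∗) this path has exactly one inner node t, and its segment is a cross. This gives the structure in (b).

A third such bond would be at distance 2 from both of the first two, and hence adjacent to t. But t has degree 2. ∎

## 5. Proofs of Theorems 2 and 3

**Lemma 13.** *Let Γ be connected and loopless, with finitely many vertices and no ωK₃ minor. Then every passing gain function on Γ has a finitely generated essential group.*

*Proof.* Switch the gains on a spanning tree to 1. Let K be the subgroup generated by the gains of the finitely many edges that lie in finite parallel classes. Put σ(e) = 1 if g(e) ∉ K, and σ(e) = 0 otherwise.

A circle meeting three infinite parallel classes would give an ωK₃ minor. A circle with two edges from one class is a digon. So every circle has at most two edges with σ = 1. A balanced circle cannot have exactly one.

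Therefore σ is admissible, and hence trivial. It vanishes on a spanning tree, so σ = 0. The essential group is thus K. ∎

**Proof of Theorem 2.** If d(G) = ∞, Theorem 1, applied to each component, shows that the Circle Test is valid. Otherwise G has a nontrivial countable 2-perfect subgroup, which can be chosen finitely generated if d(G) is finite. Lemmas 6 and 4 then give (a) and (c).

For (b), suppose that the test fails. By Lemma 5 we may assume that Γ is reduced. By Proposition 11 it has finitely many vertices. The essential group of an unbalanced passing gain function is nontrivial and 2-perfect, and it is finitely generated by Lemma 13. So d(G) is finite. ∎

**Lemma 14.** *For each n ≥ 3 there is an N such that, for every prime p > N, the Circle Test is valid for ℤₚ on all reduced graphs with no n-obstruction as a minor.*

*Proof.* Take r from Proposition 12. Call an edge *fat* if its parallel class has at least n edges, and *thin* otherwise. There are at most s = nr² thin edges. Put m = 2ˢ and N = rᵐ. Let g be a passing ℤₚ-gain function with p > N. We will lift g, after switching, to a passing integer gain function.

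If there are two fat classes, use the notation of Proposition 12(b), and orient the four joining edges away from u and v. Switch so that

(1) g(uu′) = g(vv′) and g(uv′) = g(vu′).

This is possible because p is odd: switching by α at u and β at u′ changes the two differences by β − α and −α − β.

Every circle has at most two fat edges. A circle with two is a digon, or a quadrilateral whose other two edges cancel under (1).

Take a variable x(e) for each edge e. Take also a variable y(P) for each nontrivial path P of thin edges, with a fixed direction. Impose the following equations, with signs determined by the orientations.

*Short equations:*

- the two equations (1) for x, if there are two fat classes;
- ±x(e) ± x(f) = 0 for each g-balanced circle with two fat edges e, f;
- ±x(e) + y(P) = 0 for each g-balanced circle consisting of a fat edge e and a thin path P.

*Long equations:*

- y(P) equals the signed sum of x along P, for each P;
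- the signed sum of x is zero on each g-balanced circle of thin edges.

The function g gives a solution over ℤₚ. Every integer solution gives a ℤ-gain function that balances all g-balanced circles, and is therefore passing.

The short equations link the variables into components, in each of which every variable equals ± a chosen one. If the signs in a component are inconsistent, its variables all vanish, over both ℤ and ℤₚ. Otherwise the component has one free parameter. So the solutions of the short equations have the same parametrization over the two rings.

There are at most m long equations, each with at most r terms. Substituting the parametrization gives an integer matrix with at most m rows and finitely many nonzero columns. Each row has ℓ¹-norm at most r, so every minor has absolute value at most N. Hence p divides no nonzero invariant factor of the matrix. By the Smith normal form, every solution over ℤₚ lifts to an integer solution.

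Thus g is the reduction mod p of a passing ℤ-gain function. That function is balanced by Theorem 1, since d(ℤ) = ∞. So g is balanced. ∎

**Proof of Theorem 3.** For (ii) ⇒ (iii), take ℤₚ with p an odd prime greater than N. For (iii) ⇒ (i), the group contains ℤₚ for some odd prime p, and Lemmas 8 and 4 give (i) with n = 2p².

For (i) ⇒ (ii), take N from Lemma 14, and let G be as in (ii). Suppose that the test fails on a member of 𝒞. By Lemma 5, some reduced minor of it has an unbalanced passing gain function g. Switch the gains on a spanning tree to 1, so that the edge gains generate the essential group H.

By Proposition 12 and Lemma 13, H is finitely generated. It is also nontrivial, abelian and 2-perfect, so it is finite of odd order. Choose a surjection H → ℤₚ with p prime. Then G has an element of order p, so p > N. Composing g with this surjection gives an unbalanced passing ℤₚ-gain function, contrary to Lemma 14. ∎

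## 6. The lists are irredundant

**No infinite obstruction is a minor of another.** The graph ωK₃ has too few vertices to contain the others. A minor of 2K₂,ω has at most two vertices of degree greater than 4, and no circle longer than 4. This excludes the other three.

Now consider the pairs {h, vᵢ} in D, or the layers in X. A connected vertex set incident with infinitely many edges meets all but finitely many of these pairs. So if a minor of D or X has two vertices of infinite degree, it has no third one, and it has only finitely many vertices. This excludes ωK₃ and 2K₂,ω.

The graph D is outerplanar, whereas X has a K₄ minor. Finally, deleting a vertex of infinite degree from a minor of X leaves only finitely many circles, which is false for D.

**No family can be omitted from Theorem 3.** By Lemma 8, each of the four families violates (iii). It remains to see that each family excludes all large members of the other three as minors.

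Loopless minors of 2Cₙ have maximum degree at most 4, which settles that family. The restrictions above on minors of 2K₂,ω settle the family 2K₂,ₙ. For Tₙ and Yₙ, counting vertices leaves only the possibility that the graphs Yₙ contain arbitrarily large Tₘ.

Suppose that T₉ is a minor of Yₙ. Only eight edges of Yₙ lie outside its two large parallel classes, so the two large classes of T₉ must use different large classes of Yₙ. The branch set of their common vertex therefore meets both outer layers, and hence also the middle layer. The remaining vertices induce a subgraph of a path on three vertices. So the other two branch sets are joined by at most one edge, whereas T₉ requires two.
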